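# Sum-Rate Bounds for Task Assignment in Broadcast Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network of $k$ nodes is considered in which one node is dealt a uniformly random task out of $k$. This node must steer the other nodes, over private bit-pipes, to the remaining tasks without duplication. The bounds of Cuff, Permuter and Cover (2010) on the minimum sum rate differ by about one nat for large $k$. This gap is closed, and the minimum sum rate is shown to be
$$\ln k+1-\frac{\ln k+3/2}{k}-\frac{\frac12(\ln k)^2-\frac13}{k^2}+o(k^{-2})$$
nats. The upper bound combines default tasks with a common message. The converse uses an auxiliary channel in the manner of Ozarow and the permanent inequality of Bristiel and Caputo. For three nodes, the lower bound is raised from $1.098$ to $1.182$ nats, while the golden-ratio scheme achieves $1.235$ nats.

## I. Introduction

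Coordination theory [1] asks how much communication is needed to make the actions of distant nodes fit together. Its running example is task assignment. There are $k$ nodes and $k$ tasks, nature picks the task of a source node, and every other node must take a different one. In the broadcast network, the source has a private link to each of the other nodes. Two aims compete here. To describe the source efficiently, the links should carry nearly independent messages. To avoid collisions with each other, the nodes need messages that are dependent.

Task assignment is solved in [1] for cascade networks, but not for the broadcast network. The cut-set bound on the sum rate is $\ln k$. In the closing remarks of [1], each node is given a default task and is told when to leave it, which costs $\ln k+1-o(1)$ nats. For $k=3$, a common message of the kind used by Zhang and Berger for multiple descriptions [2] lowers the sum rate to $2\ln(3/\phi)$, where $\phi$ is the golden ratio [1, Example 4]. We know of no earlier sum-rate converse that exceeds $\ln k$.

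We determine the minimum sum rate up to $o(k^{-2})$. The extra nat turns out to be unavoidable. A common message saves $(\ln k)^2/(2k^2)$ nats over fixed defaults, and to this precision no code saves more. The exact value for a fixed $k$, and in particular the optimality of the golden-ratio scheme, remains open.

The converse conditions on the output of an artificial memoryless channel. This device is due to Ozarow [3]. It was used to bound the dependence between relay codewords in [4] and was extended to discrete alphabets in [5]. Our channel is an erasure channel whose input is the task that the nodes expect to be left over. Its analysis uses the idea of revealing a sparse random set of coordinates [6]. The resulting one-letter problem is handled with a permanent inequality from [7].

Section II defines the model. Section III extends the common-message scheme to $k$ nodes, and Section IV develops two lower bounds. These are evaluated for many nodes in Section V and for three nodes in Section VI.

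## II. Preliminaries

### A. Notation

Rates are in nats. We put $m=k-1$, $L=\ln k$ and $[k]=\{1,\dots,k\}$. The binary entropy and binary divergence are $h(a)$ and $D(a\|b)$. Asymptotic notation refers to $k\to\infty$, with absolute implied constants, and $\tilde O(\cdot)$ hides a fixed power of $L$. A bar marks a time average, so $\bar{\mathbb E}[A_t]=\frac1n\sum_{t=1}^n\mathbb E[A_t]$, and similarly for $\overline{\Pr}$.

An *assignment* is an injection $\sigma:[m]\to[k]$, and $x(\sigma)$ is the task that it omits. For probability mass functions (pmfs) $P=(P_1,\dots,P_m)$ on $[k]$, we write $P(\sigma)=\prod_jP_j(\sigma_j)$. We often use the Gibbs inequality
$$H(A)\le\mathbb E[w(A)]+\ln\sum_a e^{-w(a)}.\tag{1}$$

### B. Model

The source observes $X^n$, which is i.i.d. and uniform on $[k]$. It sends a message of rate $R_j$ to node $j\in[m]$, and this node chooses $Y_j^n\in[k]^n$. Let $\mathbf Y_t=(Y_{1t},\dots,Y_{mt})$. Time $t$ is *valid* if $\mathbf Y_t$ is an assignment that omits $X_t$. Rates are achievable if the expected fraction $\epsilon$ of invalid times can be made arbitrarily small. The infimum of the achievable values of $\sum_jR_j$ is $R^\star(k)$.

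In [1], the empirical distribution must in addition be uniform over the valid configurations. This makes no difference, because one may time-share over the $k!$ relabelings of the tasks.

For lower bounds we may assume that all times are valid. Indeed, let $E_t=0$ at valid times and $E_t=X_t$ otherwise. At invalid times, replace $\mathbf Y_t$ by a fixed assignment that omits $X_t$. This raises each $H(Y_j^n)$ by at most $H(E^n)\le n(h(\epsilon)+\epsilon L)$. It therefore suffices to bound
$$R=\frac1n\sum_{j=1}^mH(Y_j^n)$$
from below for *valid codes*, meaning codes with no invalid times. For such codes $X^n$ is a function of $\mathbf Y^n$.

## III. Upper Bound

We let the spare task vary with time and describe it to all nodes, as is done for $k=3$ in [1].

**Theorem 1.** For every $a\in(0,1)$,
$$R^\star(k)\le m\left[D\left(a\,\Big\|\,\frac1k\right)+h\left(\frac{1-a}{m}\right)\right].\tag{2}$$

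*Remark 1.* For $k=3$ and $a=1/\sqrt5$, the bound is $2\ln(3/\phi)$. The choice $a=1/k$ gives the rate of fixed defaults,
$$R_0=m\,h(1/k)=m\ln\frac km+\Big(1-\frac1k\Big)\ln m=L+1-\frac{L+3/2}{k}+\frac1{3k^2}+O(k^{-3}).\tag{3}$$

*Proof.*

*a) Codebook:* Let $U$ be uniform on $[k]$. Let $X=U$ with probability $a$, and let $X$ be uniform on the other tasks otherwise. Then $X$ is uniform and $I(X;U)=D(a\|1/k)$. By the covering lemma [8], there is a codebook of any larger rate that contains, with probability tending to one, a word $u^n$ jointly typical with $X^n$.

*b) Encoding:* Every node receives the index of $u^n$. Node $j$ also receives the set of times at which $X_t=u_t+j$ modulo $k$. By typicality, the density of this set is close to $(1-a)/m$, so it can be described at a rate close to $h((1-a)/m)$.

*c) Decoding:* Node $j$ takes task $u_t$ at those times and task $u_t+j$ at all other times. Every time is then valid. ∎

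## IV. Lower Bounds

Since $\mathbf Y^n$ determines $X^n$, we have the following bound from [1].

**Lemma 1 (Cut-Set Bound).** $R^\star(k)\ge L$.

This bound charges nothing for the dependence among $Y_1^n,\dots,Y_m^n$. Our first bound does.

**Theorem 2.** For every $\theta\in(0,1]$,
$$R^\star(k)\ge\frac1\theta\Big(L-\ln\max_P\sum_\sigma P(\sigma)^\theta\Big).$$

*Remark 2.* The case $\theta=1$ is Lemma 1.

*Proof.* Let $P_{jt}$ be the conditional pmf of $Y_{jt}$ given $Y_j^{t-1}$, and let $P_t=(P_{1t},\dots,P_{mt})$. Then $R=\bar{\mathbb E}[-\ln P_t(\mathbf Y_t)]$. Apply (1) with $w=-\theta\ln P_t$, conditionally on $\mathbf Y^{t-1}$. Summing over $t$ and using $H(\mathbf Y^n)\ge nL$ gives the claim. ∎

Theorem 2 does not exploit the fact that predicting $X_t$ costs rate at every node that can do so. We capture this cost with an auxiliary random variable and with a test run at each node.

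Fix a valid code and a finite random variable $Q$ that is jointly distributed with $\mathbf Y^n$. Define
$$I_Q=\frac1nI(\mathbf Y^n;Q),\qquad N_Q=\frac1n\sum_jI(\mathbf Y^n;Q|Y_j^n),\qquad \mathcal F_t=(\mathbf Y^{t-1},Q).$$
Now let $P_{jt}$ be the conditional pmf of $Y_{jt}$ given $(Y_j^{t-1},Q)$. A *test* is a conditional pmf $\pi_{jt}(x|y)$ that is determined by $(Y_j^{t-1},Q)$ and is positive for $x\ne y$.

**Theorem 3.** Let $\theta\in(0,1]$ and $\nu\ge0$. Let $\pi_{jt}$ be tests, and let $G_t$ be real functions on assignments that are determined by $\mathcal F_t$. Put
$$W_t(\sigma)=-\ln P_t(\sigma)+\nu\sum_j\ln\big(k\,\pi_{jt}(x(\sigma)|\sigma_j)\big)+G_t(\sigma),\qquad Z_t=\sum_\sigma e^{-\theta W_t(\sigma)}.\tag{4}$$
Then
$$(1+\nu)(R+N_Q)+\bar{\mathbb E}[G_t(\mathbf Y_t)]\ge\Big(m-\frac1\theta\Big)I_Q+\frac1\theta\big(L-\bar{\mathbb E}[\ln Z_t]\big).\tag{5}$$

*Remark 3.* The information in $Q$ is counted almost $m$ times in (5). The price is $N_Q$, which is small if each node could nearly generate $Q$ on its own.

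*Proof.* Since $I(Y_j^n;Q)=I(\mathbf Y^n;Q)-I(\mathbf Y^n;Q|Y_j^n)$, we have
$$\bar{\mathbb E}[-\ln P_t(\mathbf Y_t)]=\frac1n\sum_jH(Y_j^n|Q)=R-mI_Q+N_Q.$$
For each $j$,
$$\begin{aligned}\sum_t\mathbb E\big[\ln(k\,\pi_{jt}(X_t|Y_{jt}))\big]&\le nL-\sum_tH(X_t|Y_j^n,Q)\\&\le I(X^n;Y_j^n,Q)\\&\le H(Y_j^n)+I(\mathbf Y^n;Q|Y_j^n).\end{aligned}$$
Hence $\bar{\mathbb E}[W_t(\mathbf Y_t)]\le(1+\nu)(R+N_Q)-mI_Q+\bar{\mathbb E}[G_t(\mathbf Y_t)]$. We also have
$$\frac1n\sum_tH(\mathbf Y_t|\mathcal F_t)=\frac1nH(\mathbf Y^n|Q)\ge L-I_Q.\tag{6}$$
Applying (1) with $w=\theta W_t$, conditionally on $\mathcal F_t$, gives (5). ∎

## V. Networks with Many Nodes

Our main result is that Theorems 1 and 3 agree to within $o(k^{-2})$.

**Theorem 4.** As $k\to\infty$,
$$R^\star(k)=(k-1)\,h(1/k)-\frac{(\ln k)^2}{2k^2}+O\Big(\frac1{k^2(\ln k)^2}\Big).$$

*Remark 4.* Inserting (3) gives the expansion in the abstract. By time-sharing over relabelings of the nodes, the least rate that suffices on equal links is $R^\star(k)/(k-1)$.

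We first choose the ingredients of Theorem 3, omitting the time index. Given $P$, let $d_j$ be the most likely task under $P_j$, called the *default* of node $j$. Let $u_j$ be the second most likely task. Ties go to the smaller index. Node $j$ *moves* in $\sigma$ if $\sigma_j\ne d_j$, and $M(\sigma)$ is the number of nodes that move.

We call $P$ *aligned* if the defaults are distinct. The remaining task $u$ is then the *spare*. In this case $\sigma^0$ is the assignment in which no node moves, and $\sigma^j$ is the one in which only node $j$ moves, to $u$.

An assignment is *regular* if $P$ is aligned and the assignment is either $\sigma^0$ or some $\sigma^j$ with $u_j=u$. Put $J(\sigma)=0$ for regular $\sigma$, and $J(\sigma)=1+M(\sigma)$ otherwise.

The parameters are
$$\theta=1-\frac1{L+0.1},\quad \nu=L^{-4},\quad\Lambda=(1+\nu)\ln m,\quad\beta=\frac\Lambda\nu,\quad\delta=L^{-12}.$$
We also allow a *hint* $v\in\{0\}\cup[k]$. It is a guess of the spare, with $v=0$ meaning no guess. Let $p_j(x)=\min(P_j(x),\delta)$ for $x\notin\{d_j,v\}$, and $p_j(x)=0$ otherwise. Choose
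$$\pi_j(x|y)=\begin{cases}\dfrac{(1+\beta p_j(x))\,\mathbf 1\{x\ne d_j\}}{m+\beta\sum_{x'}p_j(x')},&y=d_j,\\[3mm](1-k^{-3})\,\mathbf 1\{x=d_j\}+k^{-4},&y\ne d_j,\end{cases}$$
$$G(\sigma)=\Lambda\Big(\mathbf 1\{x(\sigma)=v\}-\frac{\mathbf 1\{v\ne0\}}k\Big)-\nu LJ(\sigma).$$
The following estimate of the sum $Z$ in (4) is proved in Appendices A–C.

**Lemma 2.** Let $\zeta=L-\theta(1+\nu)R_0$. Uniformly in $P$ and $v$,
$$\ln Z\le\zeta+O(k^{-3})+\mathbf 1\{P\text{ aligned},\,u\ne v\}\Big(O\Big(\frac{L^{13}}{k^2}\Big)+\mathbf 1\{v\ne0\}\frac\Lambda k\Big).$$

Take hints $V_t$ that are functions of $Q$, and put
$$\varepsilon_Q=\bar{\mathbb E}[J_t(\mathbf Y_t)],\qquad\Delta=\bar{\mathbb E}\big[\mathbf 1\{X_t=V_t\}-\mathbf 1\{V_t\neq0\}/k\big].$$
Note that $\varepsilon_Q$ does not depend on the hints. Theorem 3 and Lemma 2 give
$$\Big(m-\frac1\theta\Big)I_Q+\nu L\,\varepsilon_Q\le(1+\nu)(R-R_0+N_Q)+\Lambda\Delta+\mathrm{Err}.\tag{7}$$
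Here $\mathrm{Err}=\tilde O(k^{-2})$ if all hints are zero, and in general
$$\mathrm{Err}=O(k^{-3})+O(L/k)\,\overline{\Pr}(P_t\text{ is aligned and its spare is not }V_t).\tag{8}$$

We also need to know that $X_t$ is nearly uniform given $\mathcal F_t$.

**Lemma 3.** Suppose $\varepsilon_Q\le1/2$, and let $\mathcal A_t\subseteq[k]$ be determined by $\mathcal F_t$. Then
$$\frac{\bar{\mathbb E}|\mathcal A_t|}{2k}\le\overline{\Pr}(X_t\in\mathcal A_t)+I_Q+h(\varepsilon_Q)+2L\varepsilon_Q.$$

*Proof.* Given $\mathcal F_t$, a regular assignment is determined by the task that it omits. Any other assignment is determined by $M$ together with the moving nodes and their tasks, which takes at most $L+2LM\le2LJ$ nats. The time average of $H(\mathbf Y_t|X_t,\mathcal F_t)$ is thus at most $h(\varepsilon_Q)+2L\varepsilon_Q$. By (1) with $w=\mathbf 1_{\mathcal A_t}$,
$$H(X_t|\mathcal F_t)\le\Pr(X_t\in\mathcal A_t)+L-\frac{\mathbb E|\mathcal A_t|}{2k}.$$
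Add the two bounds and compare with (6). ∎

*Proof of Theorem 4.* For achievability, take $a=1/k+L/k^2$ in (2). Then $mD(a\|1/k)=L^2/(2k^2)+O(L^3/k^3)$. By concavity, $m\,h((1-a)/m)\le R_0-(L\ln m)/k^2$. This gives the upper bound.

For the converse, fix a valid code. We may assume that $R\le R_0$. We use (7) three times.

*Step 1: Most nodes know the spare.* Let $Q$ be constant and let all hints be zero. Write $P_t^\circ$, $d_{jt}$, $u_{jt}$ and $\varepsilon^\circ$ for the corresponding quantities. By (7), $\varepsilon^\circ=\tilde O(k^{-2})$.

If $P_t^\circ$ is aligned, let $U_t$ be its spare and let $\mathcal A_t=\{d_{jt}:u_{jt}\ne U_t\}$. Otherwise let $U_t=1$ and $\mathcal A_t=[k]$. If $X_t\in\mathcal A_t$, then $\mathbf Y_t$ is not regular. Lemma 3 therefore gives
$$\frac1m\sum_j\overline{\Pr}(u_{jt}\ne U_t)=\tilde O(k^{-2}).$$
Since $u_{jt}$ is a function of $Y_j^n$, Fano's inequality and concavity yield
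$$\frac1n\sum_{j,t}H(U_t|Y_j^n)=\tilde O(k^{-1}).\tag{9}$$

*Step 2: The auxiliary channel.* Let $Q=Q^n$ be the output of a memoryless erasure channel with input $U^n$ that delivers each symbol with probability $\tau=k^{-3/2}$. The erasure pattern is independent of $\mathbf Y^n$, and $U^n$ is a function of $\mathbf Y^n$. So (9) gives
$$N_Q\le\frac\tau n\sum_{j,t}H(U_t|Y_j^n)=\tilde O(k^{-5/2}).\tag{10}$$
The chain rule gives
$$I_Q=\frac\tau n\sum_tH(U_t|Q^{t-1})\ge\frac\tau n\sum_tH(U_t|Q).\tag{11}$$
Apply (7) with this $Q$ and zero hints. We obtain $I_Q=\tilde O(k^{-3})$ and $\varepsilon_Q=\tilde O(k^{-2})$.

Let $V_t$ be the most likely value of $U_t$ given $Q$. Its error probability is at most $H(U_t|Q)$, so (11) implies
$$\overline{\Pr}(V_t\ne U_t)\le I_Q/\tau=\tilde O(k^{-3/2}).\tag{12}$$

*Step 3: Conditioning on $Q$ rarely changes the spare.* Let $\mathcal E_t$ be the event that $P_t$, formed with this $Q$, is aligned with a spare $U_t'\ne U_t$. On $\mathcal E_t$, let $\mathcal A_t$ be the set of tasks $x$ such that no assignment omitting $x$ is regular for both $P_t^\circ$ and $P_t$. Off $\mathcal E_t$, let $\mathcal A_t$ be empty. These sets are determined by $\mathcal F_t$.

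We claim that $|\mathcal A_t|\ge k-3$ on $\mathcal E_t$. Suppose that $\sigma$ is regular for both and omits $x\notin\{U_t,U_t'\}$. Then the node $j$ with $d_{jt}=x$ takes $U_t$. Since $U_t\ne U_t'$, this node does not move relative to $P_t$, so its default under $P_t$ is $U_t$. This determines $j$, and hence $x$, which proves the claim.

We have $\overline{\Pr}(X_t\in\mathcal A_t)\le\varepsilon^\circ+\varepsilon_Q$, so Lemma 3 gives $\overline{\Pr}(\mathcal E_t)=\tilde O(k^{-2})$. Together with (8) and (12), this shows that the hints $V_t$ have $\mathrm{Err}=\tilde O(k^{-5/2})$.

*Step 4: Conclusion.* Since $X^n$ is i.i.d., $nI_Q\ge\sum_tI(X_t;V_t)$. By (1) with $w(x)=-\mu\mathbf 1\{x=V_t\}$,
$$I_Q\ge\mu\Delta-\frac{e^\mu-1-\mu}{k}.$$
Choosing $\mu=\Lambda/(m-1/\theta)$ gives
$$\Big(m-\frac1\theta\Big)I_Q-\Lambda\Delta\ge-(1+O(\nu))\frac{L^2}{2k^2}.$$
Insert this and (10) in (7). The result is
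$$R\ge R_0-(1+O(L^{-4}))\frac{L^2}{2k^2}-\tilde O(k^{-5/2}).\qquad∎$$

## VI. The Three-Node Network

For $k=3$, the bounds of [1] are $\ln3\approx1.0986$ and $2\ln(3/\phi)\approx1.2348$. Theorem 2 removes more than half of this gap.

**Theorem 5.** $R^\star(3)\ge\frac13\ln\frac{243}7\approx1.1824$.

*Proof.* Take $\theta=3/4$ and $a_y=P_1(y)^{1/4}$. By Hölder's inequality,
$$\Big(\sum_\sigma P(\sigma)^{3/4}\Big)^4\le\sum_{y<z}(a_y^3+a_z^3)^4.$$
It suffices to bound the right side by $\frac73=\frac73(\sum_ya_y^4)^3$. Expand both expressions and drop the term in $a_1^4a_2^4a_3^4$. It remains to show that, for $a,b>0$,
$$\tfrac16(a^{12}+b^{12})+7(a^8b^4+a^4b^8)-4(a^9b^3+a^3b^9)-6a^6b^6\ge0.$$
With $a/b=e^s$, the left side divided by $a^6b^6$ is
$$\tfrac13\cosh6s+14\cosh2s-8\cosh3s-6.$$
Its power series starts with $\frac13-2s^2$. All later coefficients are nonnegative, and that of $s^6$ exceeds $14$. Finally, $\frac16+\frac16+14s^6\ge3(14/36)^{1/3}s^2\ge2s^2$. ∎

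## VII. Conclusion

The minimum sum rate for task assignment in the broadcast network was found to within $o(k^{-2})$. Avoiding collisions costs one nat beyond the cut-set bound in the limit, and default tasks with a common message are optimal to this precision. We did not optimize the constants, so Theorem 4 is informative only for very large $k$. Whether (2) is tight for each fixed $k$ is left open.

## Appendix A: Proof of Lemma 2

Throughout the appendices, $k$ is large and $\eta=10^{-6}$. Put $b_j=1-P_j(d_j)$ and $\vartheta=1-1/(L+0.05)$. For nonnegative numbers and $r\in\{1,2,3\}$, we have
$$\sum_{i=1}^{k^r}a_i^\vartheta\le e^r\Big(\sum_ia_i\Big)^\vartheta,\qquad a^\vartheta\le e^r(a+k^{-r}),\tag{13}$$
and the same holds with $\theta$ in place of $\vartheta$.

Bristiel and Caputo [7] proved that, for $p\ge1$, the permanent of a nonnegative $N\times N$ matrix is at most $\max\{1,N!/N^{N/p}\}$ times the product of the $\ell_p$ norms of its rows. Padding with an identity block gives the following form. Suppose $0<\alpha\le1$ and $N!\le N^{\alpha N}$. If a set $\mathcal J$ of nodes and a set $\mathcal S$ of tasks have the same size, at most $N$, then
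$$\sum_{\text{bijections }\gamma:\mathcal J\to\mathcal S}\ \prod_{j\in\mathcal J}P_j(\gamma_j)^\alpha\le\prod_{j\in\mathcal J}P_j(\mathcal S)^\alpha\le1.\tag{14}$$
Since $\ln k!\le kL-k+L+1$, this applies with $N=k$ to $\alpha=\vartheta$ and to $\alpha=\alpha_0:=1-1/(L+0.01)$.

*a) A coarse bound on the weights.* A node that moves has $\ln(k\pi_j)\ge-3L$. A node that does not move has
$$\ln(k\pi_j(x|d_j))\ge\ln\frac km+\ln(1+\beta p_j(x))-\frac\beta m\sum_{x'}p_j(x').\tag{15}$$
Define
$$\Pi(\sigma)=\nu\sum_{j:\sigma_j=d_j}\ln\big(1+\beta p_j(x(\sigma))\big)+\Lambda\mathbf 1\{x(\sigma)=v\}\ge0.$$
Both $\sum_jb_j$ and $M(\sigma)\ln2$ are at most $-\ln P(\sigma)$. Hence
$$W(\sigma)\ge-(1-6\nu L-\Lambda/m)\ln P(\sigma)+\Pi(\sigma)-O(L^{-3}).$$
Since $\theta-\vartheta\sim0.05L^{-2}$, it follows that
$$e^{-\theta W(\sigma)}\le(1+O(L^{-3}))\,P(\sigma)^\vartheta e^{-\theta\Pi(\sigma)}.\tag{16}$$

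By (3), $\zeta=0.9/L+O(L^{-2})$. We show that $Z\le1+0.85/L$, and hence $\ln Z\le\zeta$, unless
$$P\text{ is aligned},\qquad\max_jb_j\le\eta,\qquad\sum_j\min(P_j(u),\delta)>0.1.\tag{17}$$
Case (17) is treated in Appendix C.

If $P(\sigma)\le e^{-L^4}$ for all $\sigma$, then (14) gives $\sum_\sigma P(\sigma)^\vartheta\le ke^{-(\vartheta-\alpha_0)L^4}=o(1)$, and we are done. So fix $\sigma^*$ with $P(\sigma^*)>e^{-L^4}$. The numbers $b_j^*=1-P_j(\sigma_j^*)$ have a sum below $L^4$.

Call node $j$ *firm* if $b_j^*\le\delta$, in which case $d_j=\sigma_j^*$. Call it *loose* otherwise. There are fewer than $L^{16}$ loose nodes. Let $\mathcal T$ be the set of tasks that are not defaults of firm nodes. Its size exceeds the number of loose nodes by one.

*b) Assignments that displace a firm node.* Suppose that $\sigma_j=d_l$, where $l\ne j$ is firm. Let $y=\sigma_l$ and $x=x(\sigma)$. For fixed $j,l,y,x$, we sum over the other $m-2$ nodes with (14). The result is at most $(b_i^*)^\vartheta$ if $x=\sigma_i^*$ for some $i\notin\{j,l\}$. It is at most $1$ for the three other values of $x$.

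By (13), the sum over $x$ is at most $3+eL^4$. Also by (13),
$$\sum_{y\ne d_l}P_l(y)^\vartheta\le e\delta^\vartheta=O(\delta),\qquad\sum_{l\text{ firm}}\sum_{j\ne l}P_j(d_l)^\vartheta\le e^2L^4.$$
These assignments thus contribute $O(\delta L^8)=O(L^{-4})$ to $Z$.

*c) The other assignments.* Here the loose nodes are mapped injectively into $\mathcal T$ and miss one task $y\in\mathcal T$. Either no firm node moves, so that $x(\sigma)=y$, or exactly one firm node moves, to $y$.

For an injection $\gamma$ of the loose nodes into $\mathcal T$, let $P(\gamma)=\prod_{j\text{ loose}}P_j(\gamma_j)$. Put
$$z_y=\sum_{\gamma\text{ misses }y}P(\gamma)^\vartheta,\quad\bar z_y=\sum_{\gamma\text{ misses }y}P(\gamma),\quad s_y=\sum_{j\text{ firm}}P_j(y),\quad s=\sum_{y\in\mathcal T}s_y.$$
If no firm node moves, then $\Pi\ge\frac\Lambda2\min(s_y,1)$, because $\beta\delta\le1$. A firm node keeps its default with probability at most $e^{-P_j(\mathcal T)}$. By (13), the sum of $P(\sigma)^\vartheta e^{-\theta\Pi(\sigma)}$ over these assignments is at most
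$$e^{\delta-\vartheta s}\sum_{y\in\mathcal T}z_y\psi(s_y),\qquad\psi(a)=e^{-\frac L3\min(a,1)}+e\,a^\vartheta.\tag{18}$$
For $a\le0.1$, convexity and (13) give $\psi(a)\le1-9a+e^2(a+1/k)\le1+e^2/k$. For $a>0.1$, we have $\psi(a)\le(e+o(1))a$. Appendix B shows that
$$\sum_yz_y\le1+\frac{0.8}L,\qquad z_y\le\bar z_y^{\,1-o(1)}.\tag{19}$$

Call $y$ *heavy* if $s_y>0.1$. There are three cases.

- **No task is heavy.** Then (16), (18), (19) and part b) give $Z\le1+0.85/L$.

- **Some task is heavy, and every heavy $y$ has $\bar z_y\le1-\eta$.** Then $s>0.1$, and $z_y\le1-\eta/2$ for heavy $y$. The function $(ea-1)^+$ is superadditive, so (18) is at most
$$e^{-s}\Big[1+\Big(1-\frac\eta2\Big)(es-1)^+\Big]+o(1)\le\frac\eta2e^{-0.1}+1-\frac\eta2+o(1).$$
Hence $Z<1$.

- **Some heavy $y$ has $\bar z_y>1-\eta$.** Once the other loose nodes are placed, at most one choice of loose node $j$ completes a bijection onto $\mathcal T\setminus\{y\}$. So $\bar z_y\le\max_{y'\in\mathcal T\setminus\{y\}}P_j(y')$. Every loose node therefore has $b_j<\eta$ and a default in $\mathcal T\setminus\{y\}$. These defaults are distinct, since otherwise $\bar z_y<2\eta$. Thus (17) holds with $u=y$. ∎

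## Appendix B: The Loose Nodes

We prove (19), which is trivial if there are no loose nodes. Let $N=\lceil L^{16}\rceil+1\ge|\mathcal T|$ and $\alpha=1-1/(2\ln N)$. By (14), $\sum_{\gamma\text{ misses }y}P(\gamma)^\alpha\le1$ for each $y$.

Put $\omega=(1-\vartheta)/(1-\alpha)=O(L^{-1}\ln L)$. Hölder's inequality gives $z_y\le\bar z_y^{\,1-\omega}$, which is the second claim. It also shows that, for any set $\mathcal G$ of injections,
$$\sum_{\gamma\in\mathcal G}P(\gamma)^\vartheta\le P(\mathcal G)^{1-\omega}N^\omega,\qquad N^\omega=1+O(L^{-1}\ln^2L).\tag{20}$$
If $\sum_y\bar z_y\le1-L^{-1/2}$, then (20) gives $\sum_yz_y\le1$. So assume that $\sum_y\bar z_y>1-L^{-1/2}$.

For each loose $j$, draw $A_j$ and $A_j'$ from $P_j$, all independently. Form $A''$ by taking each coordinate from $A$ or $A'$ according to a fair coin. Each of the three vectors fails to be an injection into $\mathcal T$ with probability below $L^{-1/2}$.

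Suppose that $A$ and $A'$ are injections into $\mathcal T$ that differ in at least two coordinates. As $A'$ misses only one task of $\mathcal T$, we have $A_i=A_j'$ for some $i\ne j$. Then $A''$ has a collision with probability at least $1/4$. It follows that
$$\Pr(A\text{ and }A'\text{ differ in at least two coordinates})\le6L^{-1/2}.$$

The events $\{A_j\ne A_j'\}$ are independent, with probabilities $g_j\ge b_j$. Let $j^*$ maximize $g_j$, and put $g=\sum_{j\ne j^*}g_j$. Sort the $g_j$ and deal them alternately into two groups. Each group has a sum of at least $g/2$. Hence $(1-e^{-g/2})^2\le6L^{-1/2}$, and so $g=O(L^{-1/4})$.

At most two injections into $\mathcal T$ keep all loose nodes other than $j^*$ at their defaults. The remaining injections have total probability $r\le g$. By (20) and $r^{1-\omega}\le L^{2\omega}(r+L^{-2})$,
$$\begin{aligned}\sum_yz_y&\le2^{1-\vartheta}(1-r)^\vartheta+(L^2N)^\omega(r+L^{-2})\\&\le1+\frac{0.7}L+O\Big(\frac{r\ln^2L}L+\frac1{L^2}\Big)\\&\le1+\frac{0.8}L.\qquad∎\end{aligned}$$

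## Appendix C: The Aligned Case

Assume (17). Put $q_j=P_j(u)$, $c_j=b_j-q_j$ and $r_j=q_j/(1-q_j)\le2\eta$. Let $q$, $c$ and $\rho$ be the respective sums over $j$, so that $\rho>0.1$. Also let $\tilde c=c+k^{-3}$.

*a) Assignments other than $\sigma^0,\dots,\sigma^m$.* Draw an arrow from each moving node to the node whose default it takes, or to $u$. The arrows form disjoint cycles and at most one path, which ends at $u$. Give the arrow with $\sigma_j=y$ the weight $(P_j(y)/(1-b_j))^\vartheta$. By (13):

- the arrows that can leave a given node have total weight at most $6\eta$;
- the arrows into $u$ have total weight at most $e(2q)^\vartheta$;
- all other arrows have total weight at most $e^2(2c)^\vartheta\le300\tilde c$.

So the cycles have total weight at most $300\tilde c\sum_{i\ge1}(6\eta)^i\le2100\eta\tilde c$. The same bound holds for the paths with two or more arrows. By (16) and $\prod_j(1-b_j)\le e^{-c-q}$, these assignments contribute at most
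$$2e^{-\vartheta(c+q)}\big(1+e(2q)^\vartheta\big)\big(e^{4200\eta\tilde c}-1\big)\le\tfrac14\tilde c\,e^{-c/2}.\tag{21}$$

*b) The assignments $\sigma^0,\dots,\sigma^m$.* Let $\kappa=m\ln(k/m)$, $\chi=\mathbf 1\{u\ne v\}$ and $\Pi_0=\Pi(\sigma^0)$. Define
$$K=\exp\Big(\theta\Big[-\nu\kappa+\frac{\Lambda\chi\rho}m+\frac{\Lambda\mathbf 1\{v\ne0\}}k\Big]\Big)\prod_j(1+r_j)^{-\theta}\le2e^{-0.9\rho}.$$
Since $1-b_i\le(1-q_i)e^{-c_i}$, we have
$$P(\sigma^0)\le e^{-c}\prod_i(1+r_i)^{-1},\qquad P(\sigma^j)\le r_je^{c_j-c}\prod_i(1+r_i)^{-1}.$$
In (15), $\sum_{j,x}p_j(x)\le c+\chi\rho$. In $\sigma^j$, node $j$ has $\ln(k\pi_j)\ge L-2k^{-3}$. Finally, $J(\sigma^j)$ is zero unless $u_j\ne u$, in which case it equals $2$ and $q_j\le c_j$. These $k$ assignments therefore contribute at most
$$e^{O(k^{-3})-c/2}K\Big[e^{-\theta\Pi_0}+m^{-\theta\nu}\sum_jr_j^\theta\big(1+2c_j+6\nu L\,\mathbf 1\{q_j\le c_j\}\big)\Big].$$
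We have $r_j^\theta\le3\eta$, and $\sum_{j:q_j\le c_j}r_j^\theta=O(\tilde c)$ by (13). The last two terms in the parentheses, including the factor $K$, thus add at most $\tilde c/4$. With (21),
$$Z\le e^{O(k^{-3})-c/2}\Big(F+\frac{\tilde c}2\Big)\le e^{O(k^{-3})}\max(F,1),$$
where
$$F=Km^{-\theta\nu}\Big[m^{\theta\nu}e^{-\theta\Pi_0}+\sum_jr_j^\theta\Big].\tag{22}$$
As $\zeta>0$, it remains to bound $\ln F$. If $\rho>5$, then $F\le2e^{-0.9\rho}(1+e\rho)<1$. So let $0.1\le\rho\le5$.

*c) Reduction to equal $r_j$.* Put $\bar r=\rho/m$ and $S=\sum_j(r_j-\bar r)^2$. By Taylor's theorem,
$$\prod_j(1+r_j)^{-\theta}\le(1+\bar r)^{-\theta m}e^{S/2}.\tag{23}$$
The function
$$\frac{1+\theta(a-1)-a^\theta}{(a-1)^2}=\theta(1-\theta)\int_0^1(1-s)\big(1+s(a-1)\big)^{\theta-2}ds$$
decreases in $a\ge0$. At $a=2\eta/\bar r$ it is at least $1/(2a)$, because $a^{\theta-1}\to1/e$. Evaluating it at $a=r_j/\bar r$ and summing gives
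$$\sum_jr_j^\theta\le m\bar r^{\,\theta}\Big(1-\frac S{4\eta\rho}\Big)\le m\bar r^{\,\theta}-\frac S{100\eta},\tag{24}$$
where we used $0.2\le m\bar r^{\,\theta}\le14$.

If $u=v$, then $\Pi_0=\Lambda$, and we put $\Pi_1=\Lambda$. If $u\ne v$, we put $\Pi_1=\Lambda(\rho-75/(\delta m))$. In the latter case (17) gives $\Pi_0\ge\Lambda/20$. Moreover,
$$\ln\big(1+\beta\min(q_j,\delta)\big)\ge\beta\Big(r_j-\frac{3r_j^2}\delta\Big),\qquad\sum_jr_j^2\le S+\frac{25}m,$$
so $\Pi_0\ge\Pi_1-3\Lambda S/\delta$. In both cases,
$$e^{-\theta\Pi_0}\le e^{-\theta\Pi_1}+e^{-\theta\Lambda/20}\,\frac{3\Lambda S}\delta=e^{-\theta\Pi_1}+o(1)S.$$

By (24), the bracket in (22) is now at most $\Gamma-S/(200\eta)\le\Gamma e^{-S}$, where
$$\Gamma=m^{\theta\nu}e^{-\theta\Pi_1}+m\bar r^{\,\theta}=m^{-\theta}(w+m\rho^\theta)\le15,\qquad w=e^{\theta(\Lambda-\Pi_1)}.$$
This absorbs the factor $e^{S/2}$ in (23). Let
$$f(\rho)=\ln(1+m\rho^\theta)-\theta m\ln(1+\rho/m).$$
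By (3), $\zeta=f(1)-\theta(\nu\kappa+\Lambda-\Lambda/k)$. We arrive at
$$\ln F\le\zeta+f(\rho)-f(1)+\theta\Lambda\Big(\frac{\chi\rho}m-\frac{\mathbf 1\{v=0\}}k\Big)+\ln\frac{w+m\rho^\theta}{1+m\rho^\theta}.\tag{25}$$

*d) Maximizing over $\rho$.* If $u=v$, the last two terms of (25) vanish. The derivative $f'(\rho)$ has the sign of $\rho^{\theta-1}(m-(m-1)\rho)-1$, which is the sign of $1-\rho$. Hence $\ln F\le\zeta$.

Now let $u\ne v$. On $[0.1,5]$ we have $f'(\rho)=\theta(1/\rho-1)+O(1/k)$ and $\rho-1-\ln\rho\ge(\rho-1)^2/10$. So (25) gives
$$\ln F\le\zeta+\mathbf 1\{v\ne0\}\frac\Lambda k-\frac{(\rho-1)^2}{20}+O\Big(\frac{L|\rho-1|}k+\frac L{k^2}+\frac{(w-1)^+}k\Big),$$
where $w=\exp(\theta\Lambda(1-\rho)+O(L^{13}/k))$.

If $\rho\ge1-1/L$, then $(w-1)^+=O(L|\rho-1|+L^{13}/k)$. Otherwise $w/k=O(k^{-0.1})=o((\rho-1)^2)$. In either case, maximizing the quadratic in $|\rho-1|$ yields
$$\ln F\le\zeta+\mathbf 1\{v\ne0\}\frac\Lambda k+O\Big(\frac{L^{13}}{k^2}\Big).$$
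This completes the proof of Lemma 2. ∎

## References

[1] P. W. Cuff, H. H. Permuter, and T. M. Cover, "Coordination capacity," *IEEE Trans. Inf. Theory*, vol. 56, no. 9, pp. 4181–4206, 2010.

[2] Z. Zhang and T. Berger, "New results in binary multiple descriptions," *IEEE Trans. Inf. Theory*, vol. 33, no. 4, pp. 502–521, 1987.

[3] L. Ozarow, "On a source-coding problem with two channels and three receivers," *Bell Syst. Tech. J.*, vol. 59, no. 10, pp. 1909–1921, 1980.

[4] W. Kang and N. Liu, "The Gaussian multiple access diamond channel," in *Proc. IEEE Int. Symp. Inf. Theory*, 2011.

[5] S. Saeedi Bidokhti and G. Kramer, "Capacity bounds for diamond networks with an orthogonal broadcast channel," *IEEE Trans. Inf. Theory*, vol. 62, no. 12, 2016.

[6] A. Montanari, "Estimating random variables from random sparse observations," *Eur. Trans. Telecommun.*, vol. 19, no. 4, pp. 385–403, 2008.

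[7] A. Bristiel and P. Caputo, "Entropy inequalities for random walks and permutations," *Ann. Inst. H. Poincaré Probab. Statist.*, vol. 60, no. 1, 2024; arXiv:2109.06009.

[8] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.
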